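\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oo}{\otimes}
\newcommand{\id}{\iota}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\supp}{supp}

\title[Regularity and open subgroups]{On regularity and open subgroups of algebraic quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Daele's duality theory applies to multiplier Hopf algebras that have integrals and are regular. We show that the second hypothesis is redundant: every multiplier Hopf algebra with a non-zero left or right integral is regular. This extends Radford's theorem on the bijectivity of the antipode to the non-unital case, where it is not even clear at the outset that the antipode maps the algebra to itself. We then construct an algebraic quantum group without compact open subgroups, in the strong sense that no non-zero element $h$ satisfies $\Delta(h)(1\otimes h)=h\otimes h$.
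\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Multiplier Hopf algebras \cite{daele:mha} are non-unital analogues of Hopf algebras, modelled on the finitely supported functions on a group. Those that have integrals and are \emph{regular}, which means that the antipode is a bijection of the algebra, are called \emph{algebraic quantum groups}. They admit a Pontrjagin duality that covers compact and discrete quantum groups \cite{daele:duality} and that was extended to quantum groupoids by Timmermann \cite{timmermann}.

The antipode of a Hopf algebra need not be bijective \cite{takeuchi}, but it is so in the presence of a non-zero integral. Injectivity is due to Sweedler \cite{sweedler} and surjectivity to Radford \cite{radford}; see also \cite{iovanov}. Whether integrals force regularity in the non-unital case is a question that goes back to Van Daele's work and, to our knowledge, has remained open; see \cite{daele:survey} for background. Regularity is a standing assumption in \cite{daele:duality} and \cite{timmermann}. The Larson--Sweedler theorem of Van Daele and Wang \cite{daele:larson} does yield regularity, but it starts from faithful left and right integrals and from finiteness conditions on the comultiplication that a general multiplier Hopf algebra is not known to satisfy.

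In this article, we answer the question in full: \emph{a multiplier Hopf algebra with one non-zero left or right integral is regular} (Theorem \ref{theorem:regular}).

Our second result concerns the structure of these objects. Landstad and Van Daele showed that the $C^{*}$-algebra of functions on a locally compact group contains a dense multiplier Hopf $*$-algebra if and only if the group has a compact open subgroup \cite{landstad:groups}. The characteristic function $h$ of such a subgroup satisfies
\[
  \Delta(h)(1\oo h)=h\oo h,
\]
and this equation underlies the notions of subgroup in \cite{bbs} and \cite{landstad:subgroups}. It also holds for the unit of a Hopf algebra and for left cointegrals. As the latter can have square zero, we do not ask $h$ to be idempotent. We show that \emph{there is an algebraic quantum group in which the equation has no non-zero solution} (Theorem \ref{theorem:example}).

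\medskip

Let us explain the difficulty in the first problem. A left integral $\phi$ satisfies
\[
  S(a_{(1)})\phi(a_{(2)}x)=x_{(1)}\phi(ax_{(2)}).
\]
In a Hopf algebra $A$, the elements on the right span $A$, and surjectivity of $S$ follows. In a multiplier Hopf algebra, only the products $\Delta(x)(1\oo a)$ and $(a\oo 1)\Delta(x)$ are required to lie in $A\oo A$. Nothing is assumed about $(1\oo a)\Delta(x)$, and both sides of the equation are merely multipliers. In particular, the usual formula $\phi\circ S$ for a right integral has no meaning.

We take our approach from \cite{timmermann}. There, following \cite{daele:duality}, the dual is built on one space of functionals,
\[
  \hat A=A\cdot\phi=\phi\cdot A=A\cdot\psi=\psi\cdot A,
\]
whose elements factorize through the left and the right module structures at once, and mixed coassociativity shows that the resulting one-sided convolutions agree. These facts are derived from regularity. We reverse the implication: we prove $\phi\cdot A=A\cdot\psi$ directly and obtain regularity from it. A second idea of \cite{timmermann}, the assembly of a total integral from a partial integral and a weight on the base, is used in our example.

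\medskip

The article is organized as follows.

In Section \ref{section:mha}, we collect the rules of calculation that hold without regularity.

In Section \ref{section:regularity}, we construct a right integral from a left one by a twisted conjugation. We then compare functionals in $\phi\cdot A$ and $A\cdot\psi$ on the subalgebra $S(A)\subseteq M(A)$, where all sums are finite, and transfer the result to $A$. The transfer adapts the fact that the antipode of a Hopf algebra is an epimorphism; see \cite{chirvasitu}.

In Section \ref{section:example}, we construct the example as an infinite covering of a Hopf algebra with integrals, much as the plane covers the torus.

\medskip

Two related questions are not settled here. We do not know whether $S(A)\subseteq A$ holds in the absence of integrals. And our example says nothing about multiplier Hopf $*$-algebras with \emph{positive} integrals, which form the setting of \cite{landstad:subgroups}.

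\subsubsection*{Preliminaries}

We work over $\C$, although Sections \ref{section:mha} and \ref{section:regularity} use no property of the field. Identity maps are denoted by $\id$, multiplication maps by $m$, and the flip by $\Sigma$. An algebra $A$ is \emph{non-degenerate} if each of $aA=0$ and $Aa=0$ implies $a=0$, and then $M(A)$ denotes its multiplier algebra. For a functional $\omega$ on $A$ and $a\in A$, we put $\omega\cdot a=\omega(a\,-)$ and $a\cdot\omega=\omega(-\,a)$.

\section{Multiplier Hopf algebras}
\label{section:mha}

The material in this section is known; compare \cite{daele:mha}, \cite{drabant} and \cite{daele:weak}. Since it is often stated under a regularity assumption, we prove what we need beyond \cite{daele:mha}.

\subsection{Counit, antipode and integrals}

\begin{definition}
A \emph{multiplier Hopf algebra} is a non-degenerate algebra $A\neq 0$ with a homomorphism $\Delta\colon A\to M(A\oo A)$ such that the formulas
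\[
  T_{1}(a\oo b)=\Delta(a)(1\oo b), \qquad T_{2}(a\oo b)=(a\oo 1)\Delta(b)
\]
define bijections of $A\oo A$, and $T_{2}\oo\id$ commutes with $\id\oo T_{1}$. It is \emph{regular} if $(A,\Sigma\Delta)$ is a multiplier Hopf algebra as well.

A \emph{left integral} is a functional $\phi$ on $A$ with $(\id\oo\phi)T_{2}(a\oo b)=a\phi(b)$, and a \emph{right integral} is a functional $\psi$ with $(\psi\oo\id)T_{1}(a\oo b)=\psi(a)b$, for all $a,b\in A$.
\end{definition}

Let $A$ be a multiplier Hopf algebra. By \cite[Sections 3 and 4]{daele:mha}, there are a homomorphism $\eps\colon A\to\C$ and an anti-homomorphism $S\colon A\to M(A)$ such that
\begin{gather}
  (\eps\oo\id)T_{1}(a\oo b)=ab=(\id\oo\eps)T_{2}(a\oo b), \label{eq:counit}\\
  m(S\oo\id)T_{1}(a\oo b)=\eps(a)b, \qquad m(\id\oo S)T_{2}(a\oo b)=a\eps(b), \label{eq:antipode}\\
  T_{2}^{-1}(c\oo a)(1\oo d)=(c\oo 1)\,(S\oo\id)T_{1}(a\oo d). \label{eq:inverse}
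\end{gather}
Reversing both the multiplication and the comultiplication gives a multiplier Hopf algebra with the same $\eps$ and $S$. This exchanges $T_{1}$ with $T_{2}$ and left with right integrals. We refer to it as \emph{symmetry}.

\subsection{Local units and Sweedler notation}

We say that a statement holds for \emph{large} $e\in A$ if there is a finite set $F\subseteq A$ such that it holds whenever $ex=x=xe$ for all $x\in F$.

\begin{lemma} \label{lemma:units}
For every finite $F\subseteq A$, there is such an $e$. The maps $\Delta$ and $S$ extend to a unital homomorphism and a unital anti-homomorphism on $M(A)$. Given $x\in A$ and $X\in A\oo A$, we have, for large $e$,
\[
  S(e)x=xS(e)=S^{2}(e)x=x \quad\text{and}\quad \Delta(e)X=X\Delta(e)=X.
\]
\end{lemma}
\begin{proof}
Let $F=\{x_{1},\dots,x_{n}\}$ and $V=\{(ax_{j})_{j}:a\in A\}\subseteq A^{n}$, and choose $b$ with $\eps(b)=1$. The tensor $(T_{1}(b\oo x_{j}))_{j}\in A\oo A^{n}$ lies in $A\oo V$ after multiplication by any $c\oo 1$ on the left, and hence lies in $A\oo V$. Applying $m(S\oo\id)$, we get $(x_{j})_{j}\in V$. So $F$ has a left unit $e'$ and, by symmetry, a right unit $e''$. Then $e'+e''-e''e'$ is a two-sided unit for $F$.

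By \eqref{eq:antipode}, $S(A)A=A=AS(A)$, and by surjectivity of $T_{1}$ and $T_{2}$, we have $\Delta(A)(1\oo A)=A\oo A=(A\oo 1)\Delta(A)$. This gives the assertions on $S(e)$ and $\Delta(e)$, and the extensions are defined by $S(z)x=S(ez)x$, $xS(z)=xS(ze)$, $\Delta(z)X=\Delta(ze)X$ and $X\Delta(z)=X\Delta(ez)$ for large $e$. Finally, if $S(q)x=x$ and $qS(e)=q$, then $S^{2}(e)x=S(qS(e))x=x$.
\end{proof}

Call a linear map $f$ on $A$ \emph{right-covered} if $f=f(-\,e)$ for large $e$. By Lemma \ref{lemma:units}, this holds for the maps that send $x$ to
\[
  xb, \qquad bS(x), \qquad S^{2}(x)b, \qquad \Delta(x)X \qquad (b\in A,\ X\in A\oo A).
\]
The iterated coproduct of $a\in A$, multiplied on the right by $1\oo e\oo\dots\oo e$, lies in $A^{\oo n}$. Hence, a multilinear expression in $a_{(1)},\dots,a_{(n)}$ that is right-covered in every argument except the first denotes a finite sum, and coassociativity applies to such expressions. The symmetric convention gives a meaning to $ca_{(1)}\oo a_{(2)}$ and $S(a_{(1)})b\oo a_{(2)}$. In view of \eqref{eq:inverse}, we also write
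\[
  T_{2}^{-1}(c\oo a)=cS(a_{(1)})\oo a_{(2)}.
\]
Equalities between such tensors can be checked after multiplying the last factor on the right by an arbitrary $d\in A$.

\begin{lemma} \label{lemma:flip}
We have $\Delta S=(S\oo S)\Sigma\Delta$ on $M(A)$, and for all $k,b\in A$,
\begin{equation} \label{eq:flip}
  \Delta(S(k_{(1)}))(k_{(2)}b\oo 1)=b\oo S(k).
\end{equation}
In particular, $\Delta(S(A))(A\oo 1)\subseteq A\oo S(A)$.
\end{lemma}
\begin{proof}
Put $\Theta=(S\oo S)\Sigma\Delta$. For all $a,c,c',y,y'\in A$,
\[
  (c\oo c')\Theta(a_{(1)})\Delta(a_{(2)})(y\oo y')
  =cS(a_{(2)})a_{(3)}y\oo c'S(a_{(1)})a_{(4)}y'=\eps(a)\,cy\oo c'y'.
\]
Thus $\Theta(a_{(1)})\Delta(a_{(2)}b)=\eps(a)\Delta(b)=\Delta(S(a_{(1)}))\Delta(a_{(2)}b)$ for all $b\in A$. As $T_{1}$ is surjective, $\Theta$ and $\Delta S$ agree on $A$, and therefore on $M(A)$. Now the left hand side of \eqref{eq:flip}, multiplied by $c\oo 1$, equals $cS(k_{(2)})k_{(3)}b\oo S(k_{(1)})=cb\oo S(k)$. The last assertion follows from \eqref{eq:flip} and surjectivity of $T_{1}$.
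\end{proof}

\section{Regularity}
\label{section:regularity}

In this section, $A$ is a multiplier Hopf algebra with a left integral $\phi\neq 0$. We first show that $S(A)$ approximates $A$ from one side. A right integral $\psi$, constructed in subsection \ref{subsection:right}, gives approximation from the other side. In subsection \ref{subsection:dual}, we combine the two and obtain $\phi\cdot A=A\cdot\psi$, from which the theorem follows.

\subsection{Faithfulness and one-sided approximation}

Let $a,c\in A$ and $z\in M(A)$. Writing $c\oo a$ as $T_{2}T_{2}^{-1}(c\oo a)$ and using left invariance, we find
\begin{equation} \label{eq:strong}
  (\id\oo\phi)((c\oo a)\Delta(z))=cS(a_{(1)})\phi(a_{(2)}z).
\end{equation}
If $z\in A$, the right hand side equals $cS(h)$ with $h=(\id\oo\phi)T_{1}(a\oo z)$, by \eqref{eq:inverse}.

\begin{lemma} \label{lemma:faithful}
\begin{enumerate}
\item If $x\in A$ and $\phi(Ax)=0$, then $x=0$.
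\item $cS(A)=cA$ for every $c\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The left ideal $I=\{x:\phi(Ax)=0\}$ is proper, and $T_{2}(A\oo I)\subseteq A\oo I$ by \eqref{eq:strong}. Let $x\in I$ and $c\in A$. Choose $e$ such that $T_{2}^{-1}(c\oo x)$ is fixed under right multiplication by $S(e)\oo 1$. The element $y=cS(ex_{(1)})x_{(2)}$ lies in $I$, and for all $d\in A$,
\[
  yd=cS(x_{(1)})S(e)x_{(2)}d=cS(x_{(1)})x_{(2)}d=\eps(x)cd.
\]
So $\eps(x)A\subseteq I$, whence $\eps(I)=0$. Then $cx=(\id\oo\eps)T_{2}(c\oo x)=0$ for all $c$, and $x=0$.

(2) The inclusion $cS(A)\subseteq cA$ follows from Lemma \ref{lemma:units}. Let $\omega$ be a functional on $A$ that vanishes on $cS(A)$, let $x\in A$, and put $y=(\omega\oo\id)T_{2}(c\oo x)$. By \eqref{eq:strong} and the remark after it, $\phi(Ay)=0$. Hence $y=0$ and $\omega(cx)=\eps(y)=0$.
\end{proof}

\subsection{Existence of a right integral}
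\label{subsection:right}

The expression $\phi(S(h))$ is undefined, but its twisted conjugates $\phi(a_{(2)}S(h)S^{3}(a_{(1)}))$ turn out to be finite sums. For $y\in A$, define $p_{y}\colon A\oo A\to A\oo A$ by $p_{y}(q\oo a)=S(q)y\oo a$. The images of these maps span $A\oo A$.

\begin{lemma} \label{lemma:q}
There is a unique linear map $Q\colon A\oo A\to A\oo A$ such that
\[
  Q(h\oo a)(1\oo d)=S^{2}(a_{(1)})h\oo a_{(2)}d \quad\text{for all } h,a,d\in A,
\]
and this map is surjective.
\end{lemma}
\begin{proof}
Every $h$ has the form $S(q)y$, and then $p_{y}T_{2}^{-1}(q\oo a)$ has the required property by \eqref{eq:inverse}. Uniqueness follows from non-degeneracy, and surjectivity from $Qp_{y}=p_{y}T_{2}^{-1}$.
\end{proof}

\begin{proposition} \label{proposition:right}
Define a functional $\omega$ on $A\oo A$ by $\omega(k\oo u)=\phi(uS(k))$. For every $a\in A$, the functional $\psi_{a}\colon h\mapsto\omega(Q(h\oo a))$ is a right integral, and $\psi_{a}\neq 0$ for some $a$.
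\end{proposition}
\begin{proof}
The last claim holds because $AS(A)=A$ and $Q$ is surjective.

Multiply \eqref{eq:flip} on the left by $(c\oo 1)\Delta(u)$ and apply $\id\oo\phi$. By left invariance,
\begin{equation} \label{eq:strong-s}
  \phi(uS(k_{(1)}))\,ck_{(2)}b=cu_{(1)}b\,\phi(u_{(2)}S(k))
\end{equation}
for all $b,c,k,u\in A$. Replacing $c\oo u$ by $T_{2}^{-1}(c\oo u)$, we obtain
\begin{equation} \label{eq:strong-t}
  \omega(k_{(1)}\oo u_{(2)})\,cS(u_{(1)})k_{(2)}b=\omega(k\oo u)\,cb.
\end{equation}
Now write $Q(h\oo a)=\sum k\oo u$. We claim that, in $A^{\oo 3}$,
\begin{equation} \label{eq:three}
  \sum k_{(1)}\oo cS(u_{(1)})k_{(2)}b\oo u_{(2)}=Q_{13}(h_{(1)}\oo ch_{(2)}b\oo a),
\end{equation}
where $Q_{13}$ acts on the outer factors. To see this, multiply the last factor by $d\in A$. The map $u\mapsto cS(u_{(1)})\oo u_{(2)}d$ factors through $u\mapsto\Delta(u)(e\oo d)$ for large $e$ and is therefore right-covered. We may thus insert the formula defining $Q$. By Lemma \ref{lemma:flip}, $\Delta S^{2}=(S^{2}\oo S^{2})\Delta$, and the left hand side becomes
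\[
  S^{2}(a_{(1)})h_{(1)}\oo cS(a_{(3)})S^{2}(a_{(2)})h_{(2)}b\oo a_{(4)}d.
\]
Here, $a_{(2)}$, $a_{(3)}$ and $a_{(4)}$ are covered by $h_{(2)}b$, $c$ and $d$. For $x,y\in A$ and large $e$,
\[
  cS(x_{(2)})S^{2}(x_{(1)})y=cS(S(x_{(1)})x_{(2)}e)y=\eps(x)cy.
\]
So the expression reduces to $S^{2}(a_{(1)})h_{(1)}\oo ch_{(2)}b\oo a_{(2)}d$, which proves \eqref{eq:three}.

Applying $\omega$ to the outer factors of \eqref{eq:three} and using \eqref{eq:strong-t}, we get $\psi_{a}(h)cb=\psi_{a}(h_{(1)})ch_{(2)}b$. As $c$ is arbitrary, $\psi_{a}$ is a right integral.
\end{proof}

\subsection{The dual as a space of two-sided functionals}
\label{subsection:dual}

Fix a right integral $\psi\neq 0$. By Lemma \ref{lemma:faithful} and symmetry,
\begin{equation} \label{eq:dense}
  eS(A)=eA \quad\text{and}\quad S(A)e=Ae \quad\text{for all } e\in A.
\end{equation}
The next lemma says that the two approximations can be carried out simultaneously.

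\begin{lemma} \label{lemma:transfer}
Let $e\in A$, and let $\upsilon,\omega$ be functionals on $A$ with $\upsilon(eS(h))=\omega(S(h)e)$ for all $h\in A$. Then $\upsilon(ex)=\omega(xe)$ for all $x\in A$.
\end{lemma}
\begin{proof}
Using \eqref{eq:dense}, define a bilinear form on $eA\times Ae$ by
\[
  (eS(h)\mid S(k)e):=\upsilon(eS(h)S(k))=\omega(S(h)S(k)e).
\]
It is well-defined because the middle term depends on $h$ only through $eS(h)$, and the last term depends on $k$ only through $S(k)e$. For $u\in eA$, $v\in Ae$ and $l\in A$, we have $(uS(l)\mid v)=(u\mid S(l)v)$. Taking $k$ or $h$ large, we also get $(u\mid e)=\upsilon(u)$ and $(e\mid v)=\omega(v)$.

By coassociativity, the tensor
\[
  ex_{(1)}\oo x_{(2)}\oo x_{(3)}e:=(T_{2}\oo\id)(\id\oo T_{1})(e\oo x\oo e)=(\id\oo T_{1})(T_{2}\oo\id)(e\oo x\oo e)
\]
lies in $eA\oo A\oo Ae$. Its two descriptions, together with \eqref{eq:counit} and \eqref{eq:antipode}, give
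\[
  \upsilon(ex)=(ex\mid e)=(ex_{(1)}\mid S(x_{(2)})x_{(3)}e)=(ex_{(1)}S(x_{(2)})\mid x_{(3)}e)=(e\mid xe)=\omega(xe). \qedhere
\]
\end{proof}

\begin{proposition} \label{proposition:dual}
We have $\phi\cdot A=A\cdot\psi$.
\end{proposition}
\begin{proof}
For $a,b\in A$, consider the following elements of $A$:
\[
  a'=\psi(S(a_{(1)})b)\,a_{(2)}, \qquad b'=b_{(1)}\,\phi(aS(b_{(2)})).
\]
If $b=S(q)y$, then $S(a_{(1)})b\oo a_{(2)}=p_{y}T_{2}(q\oo a)$. These tensors span $A\oo A$, so the elements $a'$ span $A$. By symmetry, so do the elements $b'$. It therefore suffices to prove $\phi\cdot a'=b'\cdot\psi$.

Let $z\in S(A)$. By Lemma \ref{lemma:flip}, the multiplier $w=(1\oo a)\Delta(z)(b\oo 1)$ lies in $A\oo A$. Equation \eqref{eq:strong}, applied to $(c\oo 1)w$ for arbitrary $c$, and its symmetric counterpart yield
\[
  (\id\oo\phi)(w)=S(a_{(1)})b\,\phi(a_{(2)}z), \qquad (\psi\oo\id)(w)=\psi(zb_{(1)})\,aS(b_{(2)}).
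\]
Consequently,
\[
  \phi(a'z)=(\psi\oo\phi)(w)=\psi(zb') \quad\text{for all } z\in S(A).
\]
Now apply Lemma \ref{lemma:transfer} to $\phi\cdot a'$, $b'\cdot\psi$ and a two-sided unit $e$ for $a'$ and $b'$.
\end{proof}

\subsection{Bijectivity of the antipode}

\begin{theorem} \label{theorem:regular}
Let $A$ be a multiplier Hopf algebra with a non-zero left or right integral. Then the antipode maps $A$ bijectively onto $A$, and $A$ is regular.
\end{theorem}
\begin{proof}
By symmetry, we may assume that there is a left integral $\phi\neq 0$.

Let $a,x\in A$ and $h=(\id\oo\phi)T_{1}(a\oo x)$. By Proposition \ref{proposition:dual}, there is an $e\in A$ with $\phi(ay)=\phi(aye)$ for all $y\in A$. By \eqref{eq:strong},
\[
  cS(h)=(\id\oo\phi)((c\oo a)\Delta(x)(1\oo e))=c\,(\id\oo\phi\cdot a)T_{1}(x\oo e)
\]
for all $c\in A$. So $S(h)\in A$. The elements $h$ span $A$, and hence $S(A)\subseteq A$.

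Given $x\in A$, choose $e$ with $S(e)x=x$. As $S(e)\in A$, Lemma \ref{lemma:faithful} (2) shows that $x\in S(e)S(A)\subseteq S(A)$. Thus $S$ is surjective.

Suppose that $S(k)=0$. By \eqref{eq:strong-s} and Lemma \ref{lemma:faithful} (1), $(S\oo\id)T_{1}(k\oo b)=0$ for all $b$. By \eqref{eq:antipode}, $\eps$ therefore vanishes on $\ker S$. Since $T_{1}(k\oo b)\in\ker S\oo A$, equation \eqref{eq:counit} gives $kb=0$. Thus $S$ is injective.

Finally, \eqref{eq:inverse} and its symmetric counterpart now take the form
\[
  \Delta(a)(b\oo 1)=(S^{-1}\oo\id)T_{2}^{-1}(S(b)\oo a), \qquad
  (1\oo b)\Delta(a)=(\id\oo S^{-1})T_{1}^{-1}(a\oo S(b)).
\]
Both formulas define bijections of $A\oo A$, so $A$ is regular.
\end{proof}

The results of \cite[Sections 3 and 4]{daele:duality} thus hold without their regularity assumption.

\begin{corollary}
Let $A$ be a multiplier Hopf algebra with a left integral $\phi\neq 0$. Then $\phi$ is faithful and unique up to a scalar, $\hat A=\phi\cdot A=A\cdot\phi$ is a regular multiplier Hopf algebra with integrals, and the dual of $\hat A$ is isomorphic to $A$. \qed
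\end{corollary}

\section{An example without compact open subgroups}
\label{section:example}

We start from a Hopf algebra $B$ with integrals, similar to those in \cite{beattie}. It contains the coordinate rings of two curves, each made of two components that meet twice. The universal cover of such a curve is an infinite chain of components, and this chain carries piecewise polynomial functions with compact support. We adjoin coordinates $N_{1},N_{2}$ on the chains in order to lift the comultiplication, and then pass to compactly supported elements.

\subsection{Two Hopf algebras}

Throughout, $i\in\{1,2\}$. Let $R=\C[t_{1}^{\pm 1},t_{2}^{\pm 1}]$ and $f_{i}=t_{i}^{2}-1$. Let $B$ be the Clifford algebra over $R$ with five pairwise anticommuting generators $g,a_{1},b_{1},a_{2},b_{2}$ such that
\[
  g^{2}=1, \qquad a_{i}^{2}=f_{i}, \qquad b_{i}^{2}=-f_{i}.
\]
The ordered square-free monomials form an $R$-basis of $B$. There are two commuting $R$-linear derivations of $B$, the $i$th of which sends $a_{i}$ to $2t_{i}b_{i}$, $b_{i}$ to $2t_{i}a_{i}$, and the other generators to $0$. Let $U=B[N_{1},N_{2}]$ be the corresponding Ore extension. Thus
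\[
  [N_{i},a_{i}]=2t_{i}b_{i}, \qquad [N_{i},b_{i}]=2t_{i}a_{i},
\]
and $N_{i}$ commutes with all other generators.

\begin{lemma} \label{lemma:hopf}
The algebra $U$ is a Hopf algebra in which $g$ and the $t_{i}$ are group-like and
\begin{gather*}
  \Delta(a_{i})=a_{i}\oo 1+gt_{i}\oo a_{i}, \qquad \Delta(b_{i})=b_{i}\oo t_{i}+g\oo b_{i},\\
  \Delta(N_{i})=N_{i}\oo 1+1\oo N_{i}+b_{i}g\oo a_{i}.
\end{gather*}
The subalgebra $B$ is a Hopf subalgebra and has a left integral $\mu\neq 0$.
\end{lemma}
\begin{proof}
The Clifford relations are preserved because $g$ anticommutes with all $a_{i}$ and $b_{i}$, and $\Delta(f_{i})=f_{i}\oo 1+t_{i}^{2}\oo f_{i}=f_{i}\oo t_{i}^{2}+1\oo f_{i}$. The element $r_{i}=b_{i}g\oo a_{i}$ satisfies
\[
  [r_{i},\Delta(a_{i})]=2t_{i}b_{i}\oo f_{i}, \qquad [r_{i},\Delta(b_{i})]=2f_{i}g\oo t_{i}a_{i},
\]
which gives $[\Delta(N_{i}),\Delta(a_{i})]=\Delta(2t_{i}b_{i})$ and $[\Delta(N_{i}),\Delta(b_{i})]=\Delta(2t_{i}a_{i})$. Moreover, $r_{i}$ commutes with $\Delta(g)$ and, for $j\neq i$, with $\Delta(a_{j})$, $\Delta(b_{j})$, $r_{j}$, $N_{j}\oo 1$ and $1\oo N_{j}$. So $\Delta$ is well-defined. It is coassociative and counital because the entries of
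\[
  \begin{pmatrix} 1& b_{i}g & N_{i}\\ 0& gt_{i} & a_{i}\\ 0&0&1\end{pmatrix}
\]
comultiply like matrix coefficients. Giving $a_{i},b_{i}$ degree $1$ and $N_{i}$ degree $2$, we obtain a coalgebra filtration whose lowest term is a group algebra. Hence there is an antipode \cite[Lemmas 5.2.10 and 5.3.4]{montgomery}, and necessarily
\begin{equation} \label{eq:s-u}
  S(a_{i})=-t_{i}^{-1}ga_{i}, \qquad S(b_{i})=-t_{i}^{-1}gb_{i}, \qquad S(N_{i})=-N_{i}+t_{i}^{-1}b_{i}a_{i}.
\end{equation}

Put $v=a_{1}b_{1}a_{2}b_{2}$. The products $\gamma v'$, where $\gamma$ lies in the group generated by $g,t_{1},t_{2}$ and $v'$ is a subword of $v$, form a basis of $B$. The word $v$ occurs in the second factor of $\Delta(\gamma v')$ only if $v'=v$, and then only in the term $\gamma t_{1}t_{2}\oo\gamma v$. So the coefficient of $(t_{1}t_{2})^{-1}v$ is a left integral $\mu$.
\end{proof}

Let $K$ and $L$ be the fraction fields of $R$ and $R\oo R$, and write $B_{K}$, $U_{K}$, $(B\oo B)_{L}$ and $(U\oo U)_{L}$ for the localizations. Note that $B_{K}\oo B_{K}\subseteq(B\oo B)_{L}$. The antipode extends to $U_{K}$, and $\Delta$ extends to a homomorphism $U_{K}\to(U\oo U)_{L}$.

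The elements $\theta_{i}=b_{i}a_{i}/f_{i}$ satisfy $\theta_{i}^{2}=1$, $[\theta_{i},a_{i}]=2b_{i}$ and $[\theta_{i},b_{i}]=2a_{i}$. Hence
\[
  C_{i}:=N_{i}-t_{i}\theta_{i}
\]
is central, and $U_{K}$ is the polynomial ring $B_{K}[C_{1},C_{2}]$.

\begin{lemma} \label{lemma:casimir}
\begin{enumerate}
\item We have $S(C_{i})=-C_{i}$ and $\Delta(C_{i})=C_{i}\oo 1+1\oo C_{i}+J_{i}$, where $J_{1},J_{2}\in(B\oo B)_{L}$ have square $1$ and commute with each other and with $\Delta(B_{K})$.
\item No tensor $w=x\oo y$ with non-zero $x,y\in B_{K}$ satisfies both $J_{1}w\in\{\pm w\}$ and $J_{2}w\in\{\pm w\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We drop the index $i$. By \eqref{eq:s-u}, $S(\theta)=-\theta$, and hence $S(C)=-N+t^{-1}(f+1)\theta=-C$. Put
\[
  \alpha=ta\oo f-fg\oo a, \qquad \beta=b\oo f-fg\oo tb, \qquad \kappa=(f\oo f)\Delta(f).
\]
The elements $a\oo 1$, $b\oo 1$, $g\oo a$ and $g\oo b$ anticommute pairwise, so $\alpha\beta=-\beta\alpha$ and $\alpha^{2}=\kappa=-\beta^{2}$. By definition, $J=bg\oo a+t\theta\oo 1+1\oo t\theta-\Delta(t\theta)$. Inserting
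\[
  \Delta(ba)=ba\oo t+tbg\oo ta+ga\oo b+t\oo ba
\]
and collecting terms, we find
\[
  \kappa J=tba\oo f^{2}-fbg\oo fa-tfga\oo tfb+f^{2}\oo tba=\beta\alpha.
\]
Thus $J^{2}=1$. The commutation relations hold because $C_{1}$ and $C_{2}$ are central.

(2) Suppose that $J_{i}w=-\xi_{i}w$ with $\xi_{i}=\pm 1$. Multiplication by $\beta_{i}$ gives $(\alpha_{i}-\xi_{i}\beta_{i})w=0$, that is,
\[
  (t_{i}a_{i}-\xi_{i}b_{i})x\oo f_{i}y=f_{i}gx\oo(a_{i}-\xi_{i}t_{i}b_{i})y.
\]
Since $f_{i}gx\neq 0$, the element $y$ is an eigenvector for left multiplication by each of $\gamma_{i}=(a_{i}-\xi_{i}t_{i}b_{i})/f_{i}$. This is impossible because $\gamma_{i}^{2}=-1$ and $\gamma_{1}\gamma_{2}=-\gamma_{2}\gamma_{1}$.
\end{proof}

\subsection{Elements with compact support}

Let $\Lambda=(2\Z+1)^{2}$. Evaluation of $(C_{1},C_{2})$ at the points $c\in\Lambda$ embeds $U$ into $\prod_{\Lambda}B_{K}$, and $B$ consists of constant families. Likewise, $U^{\oo n}$ embeds into $\prod_{\Lambda^{n}}B_{K}^{\oo n}$. We give this product the topology of pointwise convergence, with discrete factors, and denote by $\cM_{n}$ the closure of $U^{\oo n}$. Thus $\cM_{n}$ is the algebra of families that agree, on each finite set, with some element of $U^{\oo n}$. Our example is the ideal
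\[
  A:=\{x\in\cM_{1}:\supp x \text{ is finite}\}.
\]

To produce elements of $A$, let $\cZ_{i}$ be the algebra of all families of Laurent polynomials $z_{n,\sigma}\in\C[t_{i}^{\pm 1}]$, indexed by odd $n$ and $\sigma=\pm 1$, such that
\begin{equation} \label{eq:spline}
  z_{n,\sigma}(\sigma)=z_{n+2,-\sigma}(\sigma) \quad\text{for all } n,\sigma.
\end{equation}
We put $z_{n}=\sum_{\sigma}z_{n,\sigma}(1+\sigma\theta_{i})/2$ and identify $z$ with the family $c\mapsto z_{c_{i}}$ on $\Lambda$. For example, $N_{i}$ lies in $\cZ_{i}$, with components $n+\sigma t_{i}$.

\begin{lemma} \label{lemma:spline}
We have $\cZ_{i}\subseteq\cM_{1}$. For every finite $F\subseteq\Lambda$, there are $e_{i}\in\cZ_{i}$ with finitely many non-zero components such that $e_{1}e_{2}\in A$ equals $1$ on $F$. The finitely supported elements of $\cM_{2}$ are precisely those of $A\oo A$.
\end{lemma}
\begin{proof}
Drop the index $i$, and let $Z\subseteq U$ be the commutative algebra generated by $t^{\pm 1}$, $ba$ and $N$. The component with index $(n,\sigma)$ is the surjection $Z\to\C[t^{\pm 1}]$ given by $ba\mapsto\sigma f$ and $N\mapsto n+\sigma t$. If $I_{n,\sigma}$ denotes its kernel, then
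\[
  Z/(I_{n,\sigma}+I_{n',\sigma'})\cong\C[t^{\pm 1}]/\big((\sigma-\sigma')f,\ n-n'+(\sigma-\sigma')t\big).
\]
For distinct indices with $n\leq n'$, this ring is zero unless $(n',\sigma')=(n+2,-\sigma)$, and then it is $\C[t^{\pm 1}]/(t-\sigma)$. In particular, each maximal ideal of $Z$ contains at most two of the $I_{n,\sigma}$. Whether an element of a finite product of modules $Z/I_{n,\sigma}$ lies in the image of $Z$ can be tested at the maximal ideals. By the Chinese remainder theorem for two ideals, the conditions \eqref{eq:spline} suffice. Hence $\cZ\subseteq\cM_{1}$.

For odd $k$, define $w^{k}\in\cZ$ by
\begin{equation} \label{eq:step}
  w^{k}_{n,\sigma}=1 \ \ (n<k), \qquad w^{k}_{k,\sigma}=(1-\sigma t)/2, \qquad w^{k}_{n,\sigma}=0 \ \ (n>k).
\end{equation}
For large $k$, the elements $w^{k}-w^{-k}$ can serve as $e_{1}$ and $e_{2}$.

Finally, let $X\in\cM_{2}$ have finite support. Then $X=X(e\oo e)$ for some $e\in A$. If $u\in U\oo U$ agrees with $X$ on the support of $e\oo e$, then $X=u(e\oo e)\in A\oo A$.
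\end{proof}

\begin{proposition} \label{proposition:example}
The comultiplication of $U$ turns $A$ into an algebraic quantum group.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:spline}, $A$ is non-zero and non-degenerate, and $\cM_{2}\subseteq M(A\oo A)$. For $\eta\in\{\pm 1\}^{2}$, put $P_{\eta}=(1+\eta_{1}J_{1})(1+\eta_{2}J_{2})/4$. By Lemma \ref{lemma:casimir} (1),
\begin{equation} \label{eq:components}
  \Delta(x)_{c,c'}=\sum_{\eta}P_{\eta}\,\Delta(x_{c+c'+\eta}) \quad\text{and}\quad S(x)_{c}=S(x_{-c})
\end{equation}
for all $x\in U$ and $c,c'\in\Lambda$. So $\Delta$ and $S$, like the multiplication, are uniformly continuous. They extend to the closures, \eqref{eq:components} holds on $\cM_{1}$, and $\Delta$ remains a coassociative homomorphism. For the same reason, the maps $T_{1},T_{2}$ of $U$ and their inverses,
\[
  x\oo y\mapsto((\id\oo S)\Delta(x))(1\oo y) \quad\text{and}\quad x\oo y\mapsto(x\oo 1)((S\oo\id)\Delta(y)),
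\]
extend to mutually inverse maps on $\cM_{2}$. By \eqref{eq:components}, all four send $A\oo A$ to finitely supported elements, that is, to $A\oo A$. Hence $A$ is a multiplier Hopf algebra.

We obtain an integral in two steps, as in \cite{timmermann}. The partial integral is the sum along the fibres of the covering,
\[
  E\colon A\to B_{K}, \qquad E(x)=\sum_{c\in\Lambda}x_{c}.
\]
This map is $B$-linear, and we claim that $E(A)=B$. If $z\in\cZ_{i}$ has finitely many non-zero components, then $\sum_{n}(z_{n,1}-z_{n,-1})$ vanishes at $\pm 1$ by \eqref{eq:spline} and so is divisible by $f_{i}$. Therefore $\sum_{n}z_{n}\in B$. Every element of $A$ has the form $ue_{1}e_{2}$ with $u\in U$, and hence is a left $B$-linear combination of products $(N_{1}^{j}e_{1})(N_{2}^{l}e_{2})$. Thus $E(A)\subseteq B$. The elements \eqref{eq:step} satisfy $\sum_{n}(w^{1}-w^{-1})_{n}=1$, so $1\in E(A)$, and the claim follows.

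Summing \eqref{eq:components} over $c'$, we get
\[
  (\id\oo E)((y\oo 1)\Delta(x))=(y\oo 1)\Delta(E(x)) \quad\text{for all } x,y\in A.
\]
Hence $\mu\circ E$ is a non-zero left integral, and $A$ is regular by Theorem \ref{theorem:regular}.
\end{proof}

\subsection{Absence of subgroups}

For a group, the relation $x\oo y\in\Delta(x)(A\oo A)$ says that the support of $x$ is stable under translation by the support of $y$. We show that even this never happens in our example.

\begin{theorem} \label{theorem:example}
Let $A$ be the algebraic quantum group above. Then $x\oo y\notin\Delta(x)(A\oo A)$ for all non-zero $x,y\in A$. In particular, the equation $\Delta(h)(1\oo h)=h\oo h$ has no non-zero solution in $A$.
\end{theorem}
\begin{proof}
Suppose that $x\oo y=\Delta(x)X$ with $X\in A\oo A$. Pick $c'\in\supp y$, and let $\xi\in\{\pm 1\}^{2}$ consist of the signs of its coordinates. As these coordinates are odd, $\langle\xi,c'\rangle\geq 2$. Choose $c\in\supp x$ such that $\langle\xi,c\rangle$ is maximal, and put $w=x_{c}\oo y_{c'}$.

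If $P_{\eta}w\neq 0$, then $c+c'+\eta\in\supp x$ by \eqref{eq:components}. Maximality forces $\langle\xi,\eta\rangle\leq-2$, that is, $\eta=-\xi$. So $w=P_{-\xi}w$, in contradiction to Lemma \ref{lemma:casimir} (2).

Finally, if $\Delta(h)(1\oo h)=h\oo h$ and $he=h$, then $h\oo h=\Delta(h)(e\oo h)$, and hence $h=0$.
\end{proof}

\end{document}
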